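\documentclass{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cofN}{\mathsf{cof}(\mathcal N)}
\newcommand{\covM}{\mathsf{cov}(\mathrm{meager})}
\newcommand{\trN}{\mathsf{tr}(\mathcal N)}
\newcommand{\tree}{\{0,1\}^{<\N}}

\begin{document}

\title{Non-diagonalizable pure states and nonatomic masas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in {\sf ZFC} that for any family of at most $\dd$ masas of $\B(\ell_2)$,
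where $\dd$ is the dominating number, there is a pure state which is
multiplicative neither on a member of the family nor on any atomic masa. This
strengthens Koszmider's counterexample to Anderson's conjecture. It also shows that
if $\dd=\cc$, then some pure state is not multiplicative on any masa, a conclusion
obtained by Akemann and Weaver from the continuum hypothesis. The same conclusion
holds if $\cofN=\aleph_1$ and there is a P-point.

In the opposite direction, we show in {\sf ZFC} that a non-diagonalizable pure
state can be multiplicative on a nonatomic masa, which answers a question of
Koszmider.
\end{abstract}

\maketitle

\section{Introduction}

The pure states of a unital C*-algebra are the extreme points of its set of
states. On a maximal abelian self-adjoint subalgebra (masa) of $\B(\ell_2)$ they
coincide with the multiplicative states. Kadison and Singer asked in \cite{ks}
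whether every pure state on $\B(\ell_2)$ is multiplicative on some masa. Anderson
conjectured more in \cite{anderson}, namely that every pure state is
\emph{diagonalizable}, which means that it is given by
$$\phi(T)=\lim_u\langle Te_k,e_k\rangle\leqno(\rm D)$$
for an orthonormal basis $(e_k)_{k\in\N}$ and an ultrafilter $u$ on $\N$. By the
theorem of Marcus, Spielman and Srivastava \cite{mss}, this is equivalent to being
multiplicative on an \emph{atomic} masa, that is, on the algebra
$D((e_k)_{k\in\N})$ of the operators diagonal in some orthonormal basis.

Akemann and Weaver \cite{aw} answered the question of Kadison and Singer in the
negative under the continuum hypothesis. Counterexamples to Anderson's conjecture
were later obtained from other hypotheses, among them $\covM=\cc$ and
$\dd\leq\mathfrak p^*$ (see Section 12.5 of \cite{farah}, and also \cite{smythe}).
Finally Koszmider \cite{koszmider} constructed one in {\sf ZFC}. His argument
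concerns atomic masas only, and he left open whether his state can be
multiplicative on a nonatomic masa.

Our main result (Theorem \ref{main}) is a {\sf ZFC} theorem which extends
Koszmider's beyond atomic masas. Given any $\dd$ masas, there is a pure state
which is multiplicative on none of them and on no atomic masa. Since there are
$\cc$ masas in all, \emph{the question of Kadison and Singer has a negative answer
if $\dd=\cc$}. This hypothesis is strictly weaker than $\covM=\cc$. It holds in
the models of Laver and of Miller, where $\covM<\cc$, and in Miller's model
$\dd\leq\mathfrak p^*$ fails as well (see \ref{rem-farah}). The hypothesis is not
necessary. In Theorem \ref{sacks} we obtain the same answer from $\cofN=\aleph_1$
together with the existence of a P-point, and so in the Sacks model, where
$\dd<\cc$.

We have not been able to decide whether the negative answer is a theorem of
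{\sf ZFC}. We do identify an obstacle. Theorem \ref{obstruction} shows that a
state must be multiplicative on a nonatomic masa if it induces an ultrafilter of a
certain kind on a sequence of orthogonal projections. Consequently the answer to
Koszmider's question is positive (Corollary \ref{question}), and a counterexample
for all masas yields a combinatorial object which we do not know how to construct
in {\sf ZFC} (Corollary \ref{necessary}).

Let us outline the proof of the main result. As in \cite{koszmider}, we split
$\ell_2$ into finite dimensional blocks, each of which is a large tensor product.
A basis is dealt with by a projection which in every block acts on a single tensor
factor, where it projects onto a vector inclined to the basis. In \cite{koszmider}
the factors are allotted by an enumeration of all bases. Here the vector comes
from a finite set, and the vectors chosen in the earlier blocks determine which
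factor is used in the next one. The projections for all bases then lie in one
\emph{compact} family. This compactness lets us continue by a recursion of length
$\dd$, in the manner of Ketonen's construction of P-points \cite{ketonen},
although continuum many conditions have been imposed from the start. At each step
we confine the state to a projection which is locally of finite rank with respect
to the given masa. Rademacher functions then show that the state is not
multiplicative on it.

Section 2 collects the lemmas on states and masas. The main result is proved in
Section 3, and the case $\cofN=\aleph_1$ is treated in Section 4. Section 5
concerns states multiplicative on nonatomic masas, and Section 6 consists of
remarks.

The cardinal $\cc$ is the continuum, and $\dd$ is the least size of a family of
functions in $\N^\N$ such that every function is eventually dominated by one of
them. By $\cofN$ we denote the cofinality of the ideal of Lebesgue null sets. A
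P-point is a nonprincipal ultrafilter $u$ on $\N$ such that for any countably many
members of $u$ some $X\in u$ is contained in each of them modulo a finite set. For
these notions and for the models named above see \cite{blass}. ``Almost all $m$''
means all but finitely many. Projections are orthogonal, $R_v$ is the projection
onto $\C v$, and infinite sums of operators converge strongly.

\section{Preliminaries}

\subsection{Faces of the state space}

If $\phi$ is a state and $P$ is a projection with $\phi(P)=1$, then
$\phi(T)=\phi(PT)=\phi(PTP)$ for all $T$, by the Cauchy--Schwarz inequality. It
follows that a state is multiplicative on a masa exactly when it takes only the
values $0$ and $1$ on the projections of the masa. For a family $\F$ of positive
operators let $Z(\F)$ be the set of states vanishing on $\F$. The next two lemmas
are standard.

\begin{lemma}\label{face}
The set $Z(\F)$ is nonempty if and only if for every finite $\F_0\subseteq\F$ and
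every $\varepsilon>0$ there is a unit vector $x$ with
$\sum_{a\in\F_0}\langle ax,x\rangle<\varepsilon$. In this case $Z(\F)$ contains a
pure state.
\end{lemma}
\begin{proof}
If there is no such $x$, then $\sum_{a\in\F_0}a\geq\varepsilon I$ and
$Z(\F)=\emptyset$. If the vectors always exist, then a weak$^*$ cluster point of
the net of their vector states lies in $Z(\F)$. The set $Z(\F)$ is a weak$^*$
compact face of the state space. So if it is nonempty, it has an extreme point,
and this point is a pure state.
\end{proof}

\begin{lemma}\label{freeze}
Let $\psi$ be a pure state and $T\in\B(\ell_2)$. There is a positive $a$ with
$\psi(a)=0$ such that $\phi(T)=\psi(T)$ for all $\phi\in Z(\{a\})$.
\end{lemma}
\begin{proof}
By Kadison's theorem \cite[5.3.4]{murphy}, the kernel of a pure state $\psi$ is
$L+L^*$, where $L=\{b:\psi(b^*b)=0\}$. Write $T-\psi(T)I=b+c^*$ with $b,c\in L$
and put $a=b^*b+c^*c$. A state vanishing at $a$ vanishes at $b$ and $c^*$.
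\end{proof}

\subsection{Atomic masas}

The two lemmas below are variants of the estimates in \cite{koszmider}. We use
random signs in place of the volume argument given there.

\begin{lemma}\label{inclined}
Let $K$ be a finite dimensional Hilbert space and $\varepsilon>0$. Suppose that
$Y\subseteq\C^d\otimes K$ is finite and $4|Y|\dim K<e^{\varepsilon d/2}$. Then
there is $v\in\{\pm d^{-1/2}\}^d$ such that
$\|(R_v\otimes I)y\|^2\leq\varepsilon\|y\|^2$ for all $y\in Y$.
\end{lemma}
\begin{proof}
Choose $v$ uniformly at random. For a real vector $a$, Hoeffding's inequality
bounds the probability of $|\langle a,v\rangle|^2>\varepsilon\|a\|^2$ by
$2e^{-\varepsilon d/2}$. Write each $y\in Y$ as $\sum_iy_i\otimes f_i$, where
$(f_i)$ is an orthonormal basis of $K$. Apply the bound to the real and imaginary
parts of all the vectors $y_i$. We find $v$ with
$|\langle y_i,v\rangle|^2\leq\varepsilon\|y_i\|^2$ for all $y$ and $i$, and it
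remains to sum over $i$.
\end{proof}

\begin{lemma}\label{atomic}
Let $(Q_m)_{m\geq1}$ be pairwise orthogonal projections with sum $I$ and of finite
ranks $D_m$. Let $(e_k)_{k\in\N}$ be an orthonormal basis and put
$$X_m=\{k:\|Q_me_k\|^2>2^{-m-2}\}.$$
Then $|X_m|\leq2^{m+2}D_m$. If $P_m\leq Q_m$ are projections such that
$\|P_me_k\|\leq\|Q_me_k\|/2$ whenever $k\in X_m$, then no state $\phi$ with
$\phi(\sum_mP_m)=1$ is multiplicative on $D((e_k)_{k\in\N})$.
\end{lemma}
\begin{proof}
The first claim follows from $\sum_k\|Q_me_k\|^2=D_m$. For $P=\sum_mP_m$ and every
$k$ we have
$$\langle Pe_k,e_k\rangle=\sum_m\|P_me_k\|^2\leq
\sum_m\big(\|Q_me_k\|^2/4+2^{-m-2}\big)=1/2.$$
By \cite{mss}, a multiplicative state on an atomic masa has a unique extension to
a state on $\B(\ell_2)$. So a state multiplicative on $D((e_k)_{k\in\N})$ has the
form (D), and its value at $P$ is at most $1/2$.
\end{proof}

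\subsection{The nonatomic part of a masa}

Let $\M$ be a masa. By an \emph{$\M$-sequence} we mean a sequence
$(p_n)_{n\in\N}$ of pairwise orthogonal nonzero projections in $\M$ such that no
$p_n\M$ has a minimal projection.

\begin{lemma}\label{sequence}
Suppose that a state $\phi$ is multiplicative on a masa $\M$ but on no atomic
masa. Then there is an $\M$-sequence $(p_n)$ with $\phi(\sum_np_n)=1$ and
$\phi(p_n)=0$ for all $n$.
\end{lemma}
\begin{proof}
The minimal projections of $\M$ have rank one. Let $z$ be their sum and let $D$ be
an atomic masa containing all of them. Then $zD\subseteq\M$. If $\phi(z)=1$, then
$\phi(T)=\phi(zT)$ for $T\in D$, so $\phi$ is multiplicative on $D$. Hence
$\phi(E_0)=1$ for $E_0=I-z$, and $E_0\M$ has no minimal projections.

Fix a faithful normal state $\rho$. Given $E_n$, split it in $\M$ into two
projections with equal values of $\rho$, and let $E_{n+1}$ be the one on which
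$\phi$ is $1$. The projections $E_n$ decrease to $0$, so $p_n=E_n-E_{n+1}$ are as
required.
\end{proof}

\begin{lemma}\label{rademacher}
Let $(p_n)$ be an $\M$-sequence and let $R$ be a projection such that $p_nR$ is
compact for each $n$. Then no state $\phi$ with $\phi(R)=\phi(\sum_np_n)=1$ is
multiplicative on $\M$.
\end{lemma}
\begin{proof}
Fix $n$. The algebra $p_n\M$ is isomorphic to $L_\infty[0,1]$. The Rademacher
functions give self-adjoint $r_j\in p_n\M$ with $r_j^2=p_n$ and $r_j\to0$ in the
weak operator topology. As $p_nR$ is compact, $Rr_jR=(p_nR)^*r_j(p_nR)$ tends to
$0$ in norm. Let $s_n$ be one of the $r_j$ with $\|Rs_nR\|\leq2^{-n-2}$.

The operator $s=\sum_ns_n$ belongs to $\M$. We have
$|\phi(s)|=|\phi(RsR)|\leq1/2$, whereas $\phi(s^2)=\phi(\sum_np_n)=1$.
\end{proof}

\section{A compact family of projections and the pure state}

By recursion on $m\geq1$ we define finite sets $\Sigma_m$, $V_m$ and integers
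$d_m$. Put $\Sigma_m=V_1\times\dots\times V_{m-1}$, so that $\Sigma_1$ is a
singleton. Choose $d_m$ so large that
\begin{equation}\label{growth}
2^{m+4}d_m^{2|\Sigma_m|}<e^{d_m/8},
\end{equation}
and put $V_m=\{\pm d_m^{-1/2}\}^{d_m}$. In this section we identify $\ell_2$ with
$$\bigoplus_{m\geq1}H_m,\qquad\text{where}\quad
H_m=\bigotimes_{\sigma\in\Sigma_m}\C^{d_m},$$
and $Q_m$ is the projection onto $H_m$.

Let $V=\prod_{m\geq1}V_m$ with the product topology, in which it is compact. For
$v=(v_m)_{m\geq1}\in V$ let $P_{v,m}$ be the projection on $H_m$ which acts as
$R_{v_m}$ on the factor with the index $(v_1,\dots,v_{m-1})$ and as the identity
on all other factors. Define
$$P_v=\bigoplus_{m\geq1}P_{v,m},\qquad \PP=\{I-P_v:v\in V\}.$$

\begin{lemma}\label{family}
\begin{enumerate}[\rm(1)]
\item The map $v\mapsto P_v$ is continuous in the strong operator topology.
\item If $F\subseteq V$ is finite, then for almost all $m$ some unit vector of
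$H_m$ is fixed by every $P_v$ with $v\in F$. In particular $Z(\PP)\neq\emptyset$.
\item No state in $Z(\PP)$ is multiplicative on an atomic masa.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) holds because $P_{v,m}$ depends only on $v_1,\dots,v_m$.

(2) For large $m$ the indices $(v_1,\dots,v_{m-1})$ for $v\in F$ are distinct. Take
an elementary tensor of unit vectors which has $v_m$ at the index
$(v_1,\dots,v_{m-1})$ for each $v\in F$. The last claim follows from Lemma
\ref{face}.

(3) Fix an orthonormal basis $(e_k)$ and let $X_m$ be as in Lemma \ref{atomic},
where $D_m=d_m^{|\Sigma_m|}$. We choose $v_m$ by recursion. Given
$v_1,\dots,v_{m-1}$, write $H_m=\C^{d_m}\otimes K$ with the factor of index
$(v_1,\dots,v_{m-1})$ in the first place. The set $Y=\{Q_me_k:k\in X_m\}$ satisfies
$4|Y|\dim K\leq2^{m+4}D_m^2$. By \eqref{growth}, Lemma \ref{inclined} applies with
$\varepsilon=1/4$. It gives $v_m\in V_m$ such that
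$\|P_{v,m}Q_me_k\|\leq\|Q_me_k\|/2$ for $k\in X_m$. Every $\phi\in Z(\PP)$
satisfies $\phi(P_v)=1$, so Lemma \ref{atomic} completes the proof.
\end{proof}

The next lemma adapts Ketonen's argument \cite{ketonen}. Passing from single
generators to compact sets of generators is a familiar device in the study of
$F_\sigma$ filters on $\N$.

\begin{lemma}\label{extension}
Let $\F$ be a family of fewer than $\dd$ positive operators and let $(p_n)$ be
pairwise orthogonal projections. Suppose that some $\psi\in Z(\PP\cup\F)$ satisfies
$\psi(\sum_np_n)=1$ and $\psi(p_n)=0$ for all $n$. Then there is a projection
$R\leq\sum_np_n$ such that each $p_nR$ has finite rank and
$Z(\PP\cup\F\cup\{I-R\})\neq\emptyset$.
\end{lemma}
\begin{proof}
Since $\dd$ is uncountable, we may assume that $\F$ contains $0$ and is closed
under finite sums. For each $i$ choose finite rank projections $p_{i,j}$ which
increase to $p_i$ as $j\to\infty$. For $j\geq n$ put
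$$E_n=\sum_{i\geq n}p_i,\qquad F_{n,j}=\sum_{i=n}^jp_{i,j}.$$
Then $\psi(E_n)=1$, and $F_{n,j}$ increases to $E_n$ as $j\to\infty$.

Fix $a\in\F$ and $n\geq1$. For $w=(w^1,\dots,w^n)\in V^n$ let
$$T_w=a+\sum_{l=1}^n(I-P_{w^l}).$$
We have $\psi(E_nT_wE_n)=\psi(T_w)=0$, so the inequality $E_nT_wE_n\geq E_n/n$
fails. Thus there is a unit vector $x$ in the range of $E_n$ with
$\langle T_wx,x\rangle<1/n$. By density we may take $x$ in the range of some
$F_{n,j}$. By Lemma \ref{family}(1) the same $x$ serves for a neighbourhood of
$w$. As $V^n$ is compact, there is $g_a(n)\geq n$ such that
\begin{itemize}
\item[$(*)$] for every $w\in V^n$ there is a unit vector $x$ in the range of
$F_{n,g_a(n)}$ with $\langle T_wx,x\rangle<1/n$.
\end{itemize}

Since $|\F|<\dd$, there is an increasing $h:\N\to\N$ such that for each $a\in\F$
we have $h(n)\geq g_a(n)$ for infinitely many $n$. Put $R=\sum_ip_{i,h(i)}$. Then
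$R\leq\sum_np_n$ and $p_nR=p_{n,h(n)}$ has finite rank. If $h(n)\geq g_a(n)$, then
$h(i)\geq g_a(n)$ for all $i\geq n$, and hence $F_{n,g_a(n)}\leq R$.

Now let $a\in\F$, a finite $G\subseteq V$ and $\varepsilon>0$ be given. Choose
$n>\max(|G|,1/\varepsilon)$ with $h(n)\geq g_a(n)$, and choose $w\in V^n$ whose
terms include all elements of $G$. The vector $x$ from $(*)$ is fixed by $R$, so
$$\Big\langle\Big(a+\sum_{v\in G}(I-P_v)+(I-R)\Big)x,x\Big\rangle<\varepsilon.$$
The conclusion follows from Lemma \ref{face}.
\end{proof}

\begin{theorem}\label{main}
For every family of at most $\dd$ masas of $\B(\ell_2)$ there is a pure state on
$\B(\ell_2)$ which is not multiplicative on any member of the family or on any
atomic masa. In particular, if $\dd=\cc$, then there is a pure state on
$\B(\ell_2)$ which is not multiplicative on any masa.
\end{theorem}
\begin{proof}
Enumerate the family as $(\M_\xi)_{\xi<\kappa}$ for a cardinal $\kappa\leq\dd$. We
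choose positive operators $a_\xi$ by recursion so that the set
$Z(\PP\cup\{a_\eta:\eta\leq\xi\})$ is nonempty and none of its members is
multiplicative on $\M_\xi$.

At stage $\xi$ the family $\F=\{a_\eta:\eta<\xi\}$ has fewer than $\dd$ elements.
By Lemma \ref{family}(2), the inductive hypothesis and Lemma \ref{face}, there is
a pure state $\psi\in Z(\PP\cup\F)$.

Suppose first that $\psi$ is not multiplicative on $\M_\xi$. Take a projection
$q\in\M_\xi$ with $0<\psi(q)<1$, and let $a_\xi$ be given by Lemma \ref{freeze}
for $T=q$. Then $\psi(a_\xi)=0$, and every state vanishing at $a_\xi$ takes the
value $\psi(q)$ at $q$.

Suppose now that $\psi$ is multiplicative on $\M_\xi$. By Lemmas \ref{family}(3)
and \ref{sequence} there is an $\M_\xi$-sequence $(p_n)$ with $\psi(\sum_np_n)=1$
and $\psi(p_n)=0$ for all $n$. Let $R$ be given by Lemma \ref{extension} and put
$a_\xi=I-R$. A state vanishing at $a_\xi$ equals $1$ at $R$ and at $\sum_np_n$. By
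Lemma \ref{rademacher} it is not multiplicative on $\M_\xi$.

This completes the recursion. By Lemma \ref{face} the set
$Z(\PP\cup\{a_\xi:\xi<\kappa\})$ contains a pure state. This state is not
multiplicative on any $\M_\xi$, nor on any atomic masa by Lemma \ref{family}(3).
For the last claim note that each masa is generated by a single operator, so there
are at most $\cc$ masas.
\end{proof}

\section{A pure state over a P-point}

We will use Bartoszy\'nski's characterization of $\cofN$ (see \cite{bj} or Section
5 of \cite{blass}) in the following form. If $\cofN=\aleph_1$ and $A_m$ for
$m\geq1$ are countable sets, then there are sets $S_\xi(m)\subseteq A_m$ for
$\xi<\omega_1$, with $|S_\xi(m)|\leq m$, such that for every $z\in\prod_mA_m$ there
is $\xi$ with $z_m\in S_\xi(m)$ for almost all $m$.

In this section the blocks are different. We write $\ell_2=\bigoplus_{m\geq1}H_m$
with $\dim H_m=D_m$, denote by $Q_m$ the projection onto $H_m$, and put
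$Q_X=\sum_{m\in X}Q_m$. The dimensions are chosen by recursion. Let
$$n_m=\sum_{i<m}D_i,\qquad\varepsilon_m=\frac{2^{-m-1}}{n_m+1},\qquad
L_m=2^{m+2}D_m,$$
and let $k_m$ be the least integer with $4mL_mD_m<e^{\varepsilon_m^2k_m/2}$. Once
$m$ and $n_m$ are fixed, $k_m$ grows logarithmically in $D_m$. So we can choose
$D_m>n_m$ such that
\begin{equation}\label{loss}
2m^mk_m\leq D_m^{1/m}.
\end{equation}

\begin{lemma}\label{tower}
Assume $\cofN=\aleph_1$. There are projections $P^\xi=\sum_mP^\xi_m$ for
$\xi<\omega_1$, where $P_m^\xi\leq Q_m$, with the following properties.
\begin{enumerate}[\rm(1)]
\item If $\xi\leq\eta$, then $0\neq P^\eta_m\leq P^\xi_m$ for almost all $m$.
\item For every self-adjoint contraction $T$ and all sufficiently large
$\eta<\omega_1$ there is a bounded real sequence $(t_m)$ such that
$P^\eta TP^\eta-\sum_mt_mP^\eta_m$ is compact.
\item For every orthonormal basis $(e_k)$ there is $\xi$ such that for almost all
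$m$ we have $\|P^\xi_me_k\|\leq\|Q_me_k\|/2$ for all $k\in X_m$, where $X_m$ is as
in Lemma \ref{atomic}.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $m$ fix a countable dense set of self-adjoint contractions on $H_m$ and a
countable dense subset of the unit ball of $H_m$. Let $A_m$ consist of the pairs
$(B,Y)$, where $B$ belongs to the first set and $Y$ is a subset of the second with
$|Y|\leq L_m$. Take the sets $S_\xi(m)\subseteq A_m$ as above.

Say that a subspace of $H_m$, with projection $P$, \emph{settles} $(B,Y)$ if
$\|Py\|\leq\varepsilon_m$ for all $y\in Y$ and $\|PBP-tP\|\leq1/m$ for some
$t\in[-1,1]$. This property passes to smaller subspaces.

We claim that every subspace $W\subseteq H_m$ has a subspace $W'$ which settles
any $m$ given pairs and satisfies
\begin{equation}\label{dimension}
\dim W'\geq\lfloor\dim W/(m^mk_m)\rfloor.
\end{equation}
Split $[-1,1]$ into $m$ intervals of length $2/m$. The compression of $B$ to $W$
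has a spectral subspace of dimension at least $\dim W/m$ corresponding to one of
these intervals. Doing this for each of the operators in turn, we get
$W_1\subseteq W$ with $\dim W_1\geq\dim W/m^m$ on which each of them compresses to
within $1/m$ of a scalar. Identify a subspace of $W_1$ with $\C^{k_m}\otimes K$,
where $\dim K=\lfloor\dim W_1/k_m\rfloor$. Apply Lemma \ref{inclined}, with
$\varepsilon=\varepsilon_m^2$, to the projections onto this subspace of the at
most $mL_m$ given vectors. For the resulting $v$ the space $W'=\C v\otimes K$ is as
claimed.

Call a sequence of subspaces $W_m\subseteq H_m$ \emph{thick} if for every
$\delta>0$ we have $\dim W_m\geq D_m^{1-\delta}$ for almost all $m$. We construct
thick sequences $(W^\xi_m)_m$ for $\xi<\omega_1$ such that $W^\xi_m$ settles all
pairs in $S_\xi(m)$ and, whenever $\zeta<\xi$, we have
$W^\xi_m\subseteq W^\zeta_m$ for almost all $m$.

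At stage $\xi$ we first find a thick sequence $(W_m)$ such that for each
$\zeta<\xi$ we have $W_m\subseteq W^\zeta_m$ for almost all $m$. For $\xi=0$ take
$W_m=H_m$. Otherwise take a nondecreasing sequence $(\zeta_i)_{i\geq1}$ cofinal in
$\xi$. Choose $m_1<m_2<\dots$ so that for $m\geq m_i$ we have
$$W_m^{\zeta_i}\subseteq\bigcap_{j\leq i}W_m^{\zeta_j},\qquad
\dim W^{\zeta_i}_m\geq D_m^{1-1/i}.$$
Put $W_m=W^{\zeta_i}_m$ for $m_i\leq m<m_{i+1}$, and $W_m=H_m$ for $m<m_1$. Now
use the claim to shrink each $W_m$ to a space $W^\xi_m$ settling all pairs in
$S_\xi(m)$. The new sequence is thick by \eqref{loss} and \eqref{dimension}.

Let $P^\xi_m$ be the projection onto $W^\xi_m$. Then (1) holds. Moreover, for every
$z\in\prod_mA_m$ and all sufficiently large $\eta$, the space $W^\eta_m$ settles
$z_m$ for almost all $m$.

For (2) put $Q_{<m}=\sum_{i<m}Q_i$. Choose $z_m=(B_m,Y_m)$ so that
$\|B_m-Q_mTQ_m\|\leq1/m$ and $Y_m$ contains an $\varepsilon_m$-approximation of
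$Q_mTf$ for each $f$ in an orthonormal basis of the range of $Q_{<m}$. This is
possible as $n_m\leq L_m$. For large $\eta$ and almost all $m$ there is
$t_m\in[-1,1]$ such that
$$\|P^\eta_mTP^\eta_m-t_mP^\eta_m\|\leq2/m,\qquad
\|P^\eta_mTQ_{<m}\|\leq2\varepsilon_m\sqrt{n_m}\leq2^{-m}.$$
Put $t_m=0$ for the remaining $m$. The second estimate shows that
$C=\sum_mP^\eta_mTQ_{<m}P^\eta$ is compact. Since
$P^\eta TP^\eta=\sum_mP^\eta_mTP^\eta_m+C+C^*$, the first estimate gives (2).

For (3) choose $z_m=(B_m,Y_m)$ so that $Y_m$ contains an
$\varepsilon_m$-approximation of $Q_me_k/\|Q_me_k\|$ for each $k\in X_m$. This is
possible as $|X_m|\leq L_m$. If $W^\xi_m$ settles $z_m$, then
$\|P^\xi_me_k\|\leq2\varepsilon_m\|Q_me_k\|\leq\|Q_me_k\|/2$ for $k\in X_m$.
\end{proof}

\begin{theorem}\label{sacks}
If $\cofN=\aleph_1$ and there is a P-point, then there is a pure state on
$\B(\ell_2)$ which is not multiplicative on any masa.
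\end{theorem}
\begin{proof}
Let $u$ be a P-point on the set of positive integers. By Lemmas \ref{tower}(1) and
\ref{face} there is a pure state $\phi$ with $\phi(P^\xi)=1$ for all
$\xi<\omega_1$ and $\phi(Q_X)=1$ for all $X\in u$. It vanishes on every $Q_m$, and
so on the compact operators. Also $\phi(\sum_mt_mQ_m)=\lim_ut_m$ for every bounded
sequence $(t_m)$.

Given an orthonormal basis, take $\xi$ from Lemma \ref{tower}(3) and replace the
finitely many exceptional $P^\xi_m$ by $0$. This does not change $\phi(P^\xi)$. By
Lemma \ref{atomic}, $\phi$ is not multiplicative on any atomic masa.

Suppose that $\phi$ is multiplicative on a masa $\M$, and let $(p_n)$ be given by
Lemma \ref{sequence}. By Lemma \ref{tower}(2) there are one $\eta<\omega_1$ and
bounded sequences $(t^n_m)_m$ such that
$P^\eta p_nP^\eta-\sum_mt^n_mP^\eta_m$ is compact for every $n$. Then
$$\lim_ut^n_m=\phi\Big(P^\eta\Big(\sum_mt^n_mQ_m\Big)P^\eta\Big)=\phi(p_n)=0.$$
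As $u$ is a P-point, there is $X\in u$ along which each of the sequences
$(t^n_m)_m$ converges to $0$. Put $R=Q_XP^\eta$. Then $\phi(R)=1$, and each
$Rp_nR$ is compact, hence so is each $p_nR$. This contradicts Lemma
\ref{rademacher}.
\end{proof}

\section{States multiplicative on a nonatomic masa}

Let $\lambda$ be the uniform product measure on $\{0,1\}^\N$. For $s\in\tree$ let
$|s|$ be its length and let $[s]$ be the set of its infinite extensions. The
\emph{trace of the null ideal} is the family $\trN$ of all $X\subseteq\tree$ such
that
$$\lambda(\{x\in\{0,1\}^\N:x|n\in X\text{ for infinitely many }n\})=0.$$
It is a proper ideal which contains the finite sets. Put $r_n(x)=(-1)^{x(n)}$, and
let $\E_n$ be the conditional expectation with respect to the coordinates
$0,\dots,n-1$.

Suppose that $s_j\in\tree$ for $j\in\N$, possibly with repetitions, and that
$n_0<n_1<\dots$ satisfy $n_j\geq|s_j|$. Define
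\begin{equation}\label{functions}
f_j=\lambda([s_j])^{-1/2}\,1_{[s_j]}\,r_{n_j}.
\end{equation}
We have $\E_nf_j=0$ for $n\leq n_j$ and $\E_nf_j=f_j$ for $n>n_j$, so these
functions are orthonormal in $L_2(\lambda)$. The last step of the following proof
is the usual argument for the dyadic Carleson embedding theorem.

\begin{lemma}\label{carleson}
For every measurable $A\subseteq\{0,1\}^\N$ and $\varepsilon>0$ there is $N\in\trN$
such that
$$\int_A|f|^2\,d\lambda\leq\big(\varepsilon+2\sqrt{5\varepsilon}\big)\|f\|^2$$
for all $f$ in the closed span of those $f_j$ for which $s_j\notin N$ and
$\lambda(A\cap[s_j])\leq\varepsilon\lambda([s_j])$.
\end{lemma}
\begin{proof}
Let $h_j=\E_{n_j}(1_Ar_{n_j})$. Then $h_jr_{n_j}=\E_{n_j+1}1_A-\E_{n_j}1_A$, so
$\sum_j\|h_j\|^2\leq1$. Put
$$\beta_j=\frac1{\lambda([s_j])}\int_{[s_j]}h_j^2,\qquad
\Phi_n=\sum_{\{j:\,n_j\geq n\}}\beta_j1_{[s_j]},\qquad
\gamma(s)=\frac1{\lambda([s])}\int_{[s]}\Phi_{|s|}.$$
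The functions $\Phi_n$ decrease and their integrals tend to $0$. Hence
$\gamma(x|n)=(\E_n\Phi_n)(x)$ is a nonnegative supermartingale which tends to $0$
almost everywhere. It follows that $N=\{s:\gamma(s)>\varepsilon\}$ belongs to
$\trN$.

It is enough to consider $f=\sum_{j\in J}c_jf_j$, where $J$ is a finite set of
indices as in the statement and $\sum_j|c_j|^2=1$. All indices below range over
$J$. Let $g_j=\sum_{i<j}c_if_i$. Since $g_j=\E_{n_j}g_j$, we have
$$\Big|\int_A\overline{g_j}f_j\Big|
=\lambda([s_j])^{-1/2}\Big|\int_{[s_j]}\overline{g_j}h_j\Big|
\leq\Big(\beta_j\int_{[s_j]}|g_j|^2\Big)^{1/2}.$$
Expanding $|f|^2$ and using the Cauchy--Schwarz inequality, we get
\begin{align*}
\int_A|f|^2&=\sum_j|c_j|^2\int_Af_j^2
+2\,\mathrm{Re}\sum_jc_j\int_A\overline{g_j}f_j\\
&\leq\varepsilon+2\Big(\sum_j\beta_j\int_{[s_j]}|g_j|^2\Big)^{1/2}.
\end{align*}
We will show that the last sum is at most $5\varepsilon$.

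Let $a_j$ be the average of $f$ over $[s_j]$. The terms of $g_j$ with $n_i<|s_j|$
add up to $\E_{|s_j|}f$, which equals $a_j$ on $[s_j]$. The other terms,
restricted to $[s_j]$, are orthogonal to the constants and to each other.
Therefore
\begin{equation}\label{split}
\int_{[s_j]}|g_j|^2\leq\lambda([s_j])|a_j|^2+
\sum_{i<j}|c_i|^2\frac{\lambda([s_i]\cap[s_j])}{\lambda([s_i])}.
\end{equation}
If $j>i$, then $n_j\geq|s_i|$. So the second term of \eqref{split} contributes
$$\sum_i\frac{|c_i|^2}{\lambda([s_i])}\sum_{j>i}\beta_j\lambda([s_i]\cap[s_j])
\leq\sum_i|c_i|^2\gamma(s_i)\leq\varepsilon.$$

For the first term let $f^*=\sup_n|\E_nf|$ and fix $t>0$. Consider the nodes $s$
which are minimal among the $s_j$ with $|a_j|>t$. The sets $[s]$ are pairwise
disjoint and contained in $\{f^*>t\}$. Each such $s$ lies outside $N$, so
$$\sum_{\{j:\,s_j\supseteq s\}}\beta_j\lambda([s_j])\leq\int_{[s]}\Phi_{|s|}
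\leq\varepsilon\lambda([s]).$$
Thus $\sum_{\{j:|a_j|>t\}}\beta_j\lambda([s_j])\leq\varepsilon\lambda(\{f^*>t\})$.
Integrating against $2t\,dt$ and applying Doob's maximal inequality, we obtain
$\sum_j\beta_j\lambda([s_j])|a_j|^2\leq\varepsilon\|f^*\|^2\leq4\varepsilon$.
\end{proof}

\begin{theorem}\label{obstruction}
Let $(p_s)_{s\in\tree}$ be pairwise orthogonal projections with sum $I$, and write
$p_X=\sum_{s\in X}p_s$. Let $u$ be an ultrafilter on $\tree$ disjoint from $\trN$.
Then there is a nonatomic masa on which every state $\phi$ satisfying
$\phi(p_X)=1$ for all $X\in u$ is multiplicative.
\end{theorem}
\begin{proof}
We may assume that there is such a state. As $u$ is nonprincipal, infinitely many
$p_s$ are then nonzero. Choose an orthonormal basis $(e_j)$ and nodes $s_j$ such
that $e_j$ lies in the range of $p_{s_j}$. Define $f_j$ by \eqref{functions}, and
let $U_0:\ell_2\to L_2(\lambda)$ be the isometry with $U_0e_j=f_j$.

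Split $\{s:p_s\neq0\}$ into two infinite sets. One of them is not in $u$; let
$X_0\in u$ be its complement in $\tree$. The range of $p_{X_0}$ and its image under
$U_0$ both have infinite codimension. So there is a unitary
$U:\ell_2\to L_2(\lambda)$ with $Up_{X_0}=U_0p_{X_0}$. We claim that the nonatomic
masa $U^*L_\infty(\lambda)U$ is as required. For $\phi$ as in the statement and a
measurable set $A$ put
$$\nu(A)=\phi(U^*1_AU)=\phi(U_0^*1_AU_0),$$
where the equality holds because $\phi(p_{X_0})=1$. We must show that
$\nu(A)\in\{0,1\}$.

Let $0<\varepsilon<1/2$. By the martingale convergence theorem, the set of all $s$
with $\varepsilon<\lambda(A\cap[s])/\lambda([s])<1-\varepsilon$ belongs to $\trN$.
Hence for $A'$ equal to $A$ or to its complement, the set
$$Y=\{s:\lambda(A'\cap[s])\leq\varepsilon\lambda([s])\}$$
is in $u$. Take $N$ from Lemma \ref{carleson} for $A'$ and $\varepsilon$. Then
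$X=Y\setminus N\in u$, so
$$\nu(A')=\phi(p_XU_0^*1_{A'}U_0p_X)\leq\|1_{A'}U_0p_X\|^2
\leq\varepsilon+2\sqrt{5\varepsilon}.$$
Letting $\varepsilon\to0$ we get $\min(\nu(A),1-\nu(A))=0$.
\end{proof}

\begin{corollary}\label{question}
There is a non-diagonalizable pure state on $\B(\ell_2)$ which is multiplicative
on a nonatomic masa.
\end{corollary}
\begin{proof}
Re-index the projections $Q_m$ of Section 3 as $(p_s)_{s\in\tree}$. Let $u$ be an
ultrafilter containing the complements of all members of $\trN$. By Lemmas
\ref{family}(2) and \ref{face} there is a pure state in
$Z(\PP\cup\{I-p_X:X\in u\})$. Apply Lemma \ref{family}(3) and Theorem
\ref{obstruction}.
\end{proof}

The same proof applies to the original projections of \cite{koszmider}. By Remark
4.1 there, the pure state constructed from them can be made to induce any
prescribed nonprincipal ultrafilter on the blocks. So that state can be chosen to
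be multiplicative on a nonatomic masa.

An ultrafilter $w$ on $\N$ is called a \emph{$\trN$-ultrafilter} if for every
$f:\N\to\tree$ there is $X\in w$ with $f[X]\in\trN$. By a \emph{measure} we mean a
finitely additive probability measure defined on all subsets of $\N$ and vanishing
on points. An ultrafilter $w$ is an \emph{image} of a measure $\mu$ if for some
$g:\N\to\N$ we have $\mu(g^{-1}[X])=1$ for all $X\in w$.

\begin{corollary}\label{necessary}
Suppose that some pure state on $\B(\ell_2)$ is not multiplicative on any masa.
Then there is a nonprincipal $\trN$-ultrafilter, or there is a measure which has
no nonprincipal ultrafilter as an image.
\end{corollary}
\begin{proof}
Let $\phi$ be such a state. It is not a vector state, so being pure it vanishes on
the compact operators. Let $q_X$ be the projection onto $\ell_2(X)$ for
$X\subseteq\N$. Then $\mu(X)=\phi(q_X)$ is a measure. Suppose that a nonprincipal
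ultrafilter $w$ is its image under $g$, and let $f:\N\to\tree$. If no $X\in w$
satisfied $f[X]\in\trN$, then Theorem \ref{obstruction} would apply to
$u=\{Y:f^{-1}[Y]\in w\}$ and $p_s=q_{(f\circ g)^{-1}[\{s\}]}$, contrary to the
choice of $\phi$. So $w$ is a $\trN$-ultrafilter.
\end{proof}

\section{Remarks}

\subsection{}\label{rem-farah}
Let $\mathscr A[K]$ denote, as in Section 12.5 of \cite{farah}, a von Neumann
algebra generated by pairwise orthogonal finite rank projections with sum $I$.
Farah and Weaver proved that $\dd\leq\mathfrak p^*$ yields a pure state which is
not multiplicative on any such algebra \cite[12.5.10]{farah}. Farah conjectured
that consistently there is no such state \cite[p.~336]{farah}.

The conjecture follows from a known fact about measures. Under the Filter
Dichotomy, every measure has an ultrafilter as its image under a finite-to-one map
$g$ (see \cite{bcm, bmms}). Apply this to the measure $\mu(X)=\phi(q_X)$, where
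$\phi$ is a pure state vanishing on the compact operators. Then $\phi$ is
multiplicative on the von Neumann algebra generated by the projections
$q_{g^{-1}[\{n\}]}$. All other pure states are vector states, and these are
diagonalizable.

So in Theorem \ref{main} one cannot replace the atomic masas by all the algebras
$\mathscr A[K]$, even if $\dd=\cc$. Indeed, Miller's model satisfies both the
Filter Dichotomy \cite{bl} and $\dd=\cc$. In that model every pure state is
multiplicative on some $\mathscr A[K]$, while some pure state is not
multiplicative on any masa.

\subsection{}
It remains open whether {\sf ZFC} alone gives a pure state which is not
multiplicative on any masa. If $\cc\leq\aleph_2$, then Theorems \ref{main} and
\ref{sacks} leave only the case where $\dd=\aleph_1<\cc$ and either
$\cofN=\aleph_2$ or there are no P-points.

A proof in {\sf ZFC} would establish the alternative in Corollary \ref{necessary}.
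Its second half fails under the Filter Dichotomy. As for the first half, members
of $\trN$ have asymptotic density zero when $\tree$ is enumerated level by level.
So every $\trN$-ultrafilter is a $\mathcal Z$-ultrafilter, where $\mathcal Z$ is
the ideal of sets of density zero. Whether $\mathcal Z$-ultrafilters exist in
{\sf ZFC} is a question of Hru\v s\'ak \cite[Question 30]{cgh}, which to our
knowledge is still open.

\begin{thebibliography}{99}

\bibitem{aw} C. Akemann, N. Weaver, \emph{$\B(H)$ has a pure state that is not
multiplicative on any masa}, Proc. Natl. Acad. Sci. USA 105 (2008), 5313--5314.

\bibitem{anderson} J. Anderson, \emph{A conjecture concerning the pure states of
$\B(H)$ and a related theorem}, in: Topics in Modern Operator Theory,
Birkh\"auser, 1981, 27--43.

\bibitem{bj} T. Bartoszy\'nski, H. Judah, \emph{Set Theory: On the Structure of
the Real Line}, A K Peters, 1995.

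\bibitem{blass} A. Blass, \emph{Combinatorial cardinal characteristics of the
continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{bl} A. Blass, C. Laflamme, \emph{Consistency results about filters and
the number of inequivalent growth types}, J. Symbolic Logic 54 (1989), 50--56.

\bibitem{bcm} P. Borodulin-Nadzieja, J. Cancino-Manr\'iquez, A. Morawski,
\emph{P-measures in models without P-points}, arXiv:2401.14042.

\bibitem{bmms} P. Borodulin-Nadzieja, A. Mart\'inez-Celis, A. Morawski,
J. \'Swierczy\'nska, \emph{On the Rudin--Blass ordering of measures},
arXiv:2504.14678.

\bibitem{cgh} D. Chodounsk\'y, O. Guzm\'an, M. Hru\v s\'ak, \emph{HL ideals and
Sacks indestructible ultrafilters}, arXiv:2110.07945.

\bibitem{farah} I. Farah, \emph{Combinatorial Set Theory of C*-algebras},
Springer, 2019.

\bibitem{ks} R. Kadison, I. Singer, \emph{Extensions of pure states}, Amer. J.
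Math. 81 (1959), 383--400.

\bibitem{ketonen} J. Ketonen, \emph{On the existence of P-points in the
Stone--\v Cech compactification of integers}, Fund. Math. 92 (1976), 91--94.

\bibitem{koszmider} P. Koszmider, \emph{A non-diagonalizable pure state},
arXiv:2002.05230.

\bibitem{mss} A. Marcus, D. Spielman, N. Srivastava, \emph{Interlacing families
II: Mixed characteristic polynomials and the Kadison--Singer problem}, Ann. of
Math. 182 (2015), 327--350.

\bibitem{murphy} G. Murphy, \emph{C*-algebras and Operator Theory}, Academic
Press, 1990.

\bibitem{smythe} I. Smythe, \emph{A local Ramsey theory for block sequences},
arXiv:1609.09016.

\end{thebibliography}

\end{document}
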